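\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}

\begin{document}

\title{\bf A Boone--Higman Theorem for Orderable Groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnotetext{2020 AMS Classification: 20F10, 06F15, 20F60, 20E32.}}

\begin{abstract}
A finitely generated (two-sided) orderable group has soluble word problem if and only if it embeds in a finitely presented orderable group whose derived subgroup is simple and whose proper quotients are all cyclic.
\end{abstract}

\section{Introduction}

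By an {\it order} on a group we mean a total order preserved by multiplication on both sides; a {\it left order} need only be preserved by multiplication on the left. A group admitting an order is {\it orderable}. An order is {\it recursive} if the sign ($+$, $0$ or $-$) of a word in the generators can be computed.

Boone and Higman \cite{BH} showed that a finitely generated group has soluble word problem exactly when it lies in a simple subgroup of a finitely presented group. Their conjecture that the simple group can itself be taken finitely presented was recently proved in \cite{O}. Analogues of the original theorem were obtained by Glass \cite{G} for lattice-ordered groups, and by Bludov and Glass \cite{BG09} and Darbinyan and Steenbock \cite{DS} for one-sided orders. Hyde and Lodha \cite{HL} found finitely presented simple left-orderable groups. None of these results yields two-sided orderable overgroups. In the two-sided case, Bludov and Glass \cite{BG10} showed that a finitely presented orderable group can have insoluble word problem. We characterise the orderable groups for which it is soluble.

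The conjecture cannot be transferred literally, because every non-trivial finitely generated orderable group maps onto $\Z$. It turns out that this is the only obstruction. Call a group $E$ {\it nearly simple} if its derived subgroup $E'$ is non-abelian simple, $E/E'\cong\Z$, and every non-trivial normal subgroup of $E$ contains $E'$.

\begin{theorem}\label{main}
A finitely generated orderable group has soluble word problem if and only if it can be embedded in a finitely presented nearly simple orderable group.
\end{theorem}

One direction is Kuznetsov's argument. If $E$ is finitely presented and nearly simple, fix $1\neq g\in E'$. A word $w$ is non-trivial exactly when $g=1$ follows from $w=1$ and the relations of $E$. So both the trivial and the non-trivial words can be listed. For the other direction we prove more.

\begin{theorem}\label{strong}
Let $G$ have soluble word problem with respect to a finite or infinite sequence of generators. There is a finitely presented nearly simple group $E$, with $G\leq E'$, such that every order on $G$ extends to an order on $E$. Every recursive order on $G$ extends to a recursive order on $E$.
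\end{theorem}

The group $E$ is built without reference to any order on $G$. This is essential, since $G$ may be orderable without having a recursive order \cite{D}. Applied to a direct sum, Theorem \ref{strong} gives a single finitely presented nearly simple orderable group containing all finitely generated torsion-free nilpotent groups, right-angled Artin groups and pure braid groups.

The proof runs as follows. We encode all recursively enumerable sets of relations in one finitely presented orderable group $K$, using a subgroup $P$ whose cosets can be ordered. With its help, a suitable group $B$ is embedded in a finitely generated group $W$, in which a prescribed set of relations of $B$ follows from finitely many relations. We then embed $W$ in a group $\Phi(B)$ where every non-trivial element of $W$ has $W$ in its normal closure. Both steps preserve orders. Words of length $n$ in $\Phi(B)$ depend only on words of length $n/2$ in $B$, and with the Recursion Theorem this produces a group $B=\Phi(B)$. Our group $E$ is the ascending HNN-extension given by $B\leq W\leq B$.

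Several ideas are borrowed. We use a form of Higman's rope trick \cite{Hi}, wreath products in the manner of Neumann \cite{N} and Hall \cite{Ha}, and the tree orders of Dicks and \v{S}uni\'c \cite{DSu}. The passage from an invariant order on a set to a two-sided order on the free group over it follows \cite{BG10}. To the best of our recollection, the combination of self-reference with an ascending HNN-extension also occurs in \cite{O}; no result of that paper is used.

\section{Preliminaries (Groups)}

Actions are on the left, $[g,h]=ghg^{-1}h^{-1}$, and $\ell(w)$ is the length of a word $w$. We write $F(X)$ for the free group on $X$ and $C\wr A$ for the restricted regular wreath product with top group $A$. We quote three results.

\begin{thA}[\cite{BORS}, Theorem 1.1]
Every finitely generated group with soluble word problem is an undistorted subgroup of a finitely presented group with soluble word problem.
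\end{thA}

\begin{thB}
For every finitely presented group $H$ there are a finitely presented group $K$ with a recursive order and a homomorphism $K\to H$ whose kernel is finitely generated and whose image has finite index.
\end{thB}

Indeed, Rips \cite{Ri} maps a finitely presented $C'(1/6)$ group onto $H$ with finitely generated kernel. By \cite{W}, \cite{A} and \cite{HW}, that group has a subgroup $K$ of finite index which embeds in a finitely generated right-angled Artin group. The latter has a recursive order, obtained from its Magnus embedding \cite{DT}.

\begin{thC}[The Recursion Theorem; \cite{Ro}, Chapter 11]
Let $\cR_1,\cR_2,\dots$ be a standard list of the recursively enumerable subsets of a free group of countable rank. If a set $\cR(e)$ is recursively enumerable uniformly in $e$, then $\cR(e)=\cR_e$ for arbitrarily large $e$.
\end{thC}

We need three constructions. For the first, let $P\leq K$ and let $\lambda:P\to B$ be a homomorphism. Put
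$$M:=\langle B,\ s_k\ (k\in K);\ s_{kp}=s_k\lambda(p)\ (k\in K,\ p\in P)\rangle .$$
Then $M=B*F(X)$, where $X$ contains one $s_k$ for each coset $kP$. The group $K$ acts on $M$, fixing $B$ pointwise, with $k'$ sending $s_k$ to $s_{k'k}$. Writing $s:=s_1$, we have
\begin{equation}\label{rope}
M\rtimes K=\langle K\times B,\ s;\ s^{-1}ps=p\lambda(p)\ (p\in P)\rangle .
\end{equation}

Let $\nu:M\to F(K/P)$ kill $B$ and send $s_k$ to $kP$. Impose on $M$ the relations
$$[m_1Bm_1^{-1},\,m_2Bm_2^{-1}]=1\qquad\hbox{whenever }\nu(m_1)\neq\nu(m_2).$$
They are permuted by $K$, and the quotient is $\bar M\cong B\wr F(K/P)$. Define
$$R(K,P,\lambda):=\bar M\rtimes K .$$
Its {\it base group} is the direct sum of the groups $B_f$ $(f\in F(K/P))$, where $B_f:=mBm^{-1}$ for any $m$ with $\nu(m)=f$. Note that $B=B_1$ embeds in $R(K,P,\lambda)$.

\begin{lemma}\label{local}
Let $K$ be finitely generated with soluble word problem. Suppose that an algorithm decides whether a word $w$ in the generators of $K$ lies in $P$, and if so gives a word of length at most $\kappa\ell(w)$ for $\lambda(w)$.

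Let $v$ be a word having $n$ letters from $K$, $m$ letters from $B$, and any number of letters $s^{\pm1}$. We can decide whether $v$ lies in the base group of $R(K,P,\lambda)$. If it does, we can compute a finite set containing its support and, for each $f$ in this set, a word of length at most $m+\kappa n$ in the generators of $B$ that is conjugate to the coordinate of $v$ at $f$.
\end{lemma}

\begin{proof}
Move the $K$-letters to the right. Each $s$ becomes some $s_k$, where $k$ is the product of the preceding $K$-letters. Thus $v$ is in the base group exactly when its $K$-letters have product $1$ and the $s_k$ trace a closed path in the Cayley tree of $F(K/P)$. This is decidable. The support of $v$ then consists of vertices of the path.

Fix such a vertex. After a cyclic permutation of $v$, we may assume that it is the initial vertex $1$. Now $v$ is a product of $B$-letters and excursions $s_k^{\varepsilon}v's_{k'}^{-\varepsilon}$ which meet $1$ only at their ends. Here $p:=k^{-1}k'$ lies in $P$ and is the product of the $K$-letters inside the excursion. The excursion equals
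$$s_k\,\bigl(v'\lambda(p)^{-1}\bigr)\,s_k^{-1}\quad(\varepsilon=1),\qquad\hbox{or}\qquad\bigl(s_k^{-1}v's_k\bigr)\,\lambda(p)\quad(\varepsilon=-1).$$
The two conjugates displayed are supported away from $1$. So the excursion has coordinate $1$ or $\lambda(p)$, respectively, at the vertex $1$. Different excursions involve different $K$-letters, and the bound follows.
\end{proof}

For the second construction, let $A$ be any group. For $g\in A$, let $\Delta(g):\Z\to A$ have value $g$ at $i\geq0$ and value $1$ at $i<0$. Let $A^\flat$ be the subgroup of the unrestricted wreath product $A^\Z\rtimes\Z$ generated by all $\Delta(g)$ and the right shift $u$. We identify $A$ with the functions supported at $0$. Then
\begin{equation}\label{flat}
g=[\Delta(g),u]\qquad(g\in A),
\end{equation}
so $A\leq(A^\flat)'$.

For the third, take copies $A_i$ $(i\in\Z)$ of $A$. Put $A_{[i,i]}:=A_i$ and $A_{[i,j]}:=A_{[i,j-1]}\wr A_j$, identifying $A_{[i,j-1]}$ with the coordinate at $1\in A_j$. These groups increase with the interval $[i,j]$. Their union has an automorphism $\tau$ carrying each $A_i$ to $A_{i+1}$. Let $A^\natural$ be the semidirect product of the union by $\langle\tau\rangle$, and identify $A$ with $A_0$.

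A generating set of $A$ gives one for $A^\flat$ (apply $\Delta$ and adjoin $u$) and one for $A^\natural$ (adjoin $\tau$).

\begin{lemma}\label{wr}
{\rm (i)} In $A^\flat$ and in $A^\natural$, the triviality of a word of length $n$ can be decided by testing words of length at most $n$ in $A$.

{\rm (ii)} If $1\neq g\in A$, then the normal closure of $g$ in $A^\natural$ contains $A'$.
\end{lemma}

\begin{proof}
(i) A word with non-zero exponent sum in $u$, or in $\tau$, is non-trivial. In $A^\flat$, any other word is a function whose values are given by finitely many computable words of length at most $n$.

In $A^\natural$, any other word becomes a word of length at most $n$ in some $A_i,\dots,A_j$. Test the product of its $A_j$-letters, and decide which partial products of these letters are equal. This distributes the remaining letters among the coordinates of $A_{[i,j-1]}\wr A_j$. Continue by induction on $j-i$.

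(ii) The groups $A_{-1}$ and $gA_{-1}g^{-1}$ commute. So for $x,y\in A_{-1}$, the normal closure of $g$ contains $[[x,g],y]=[x,y]$. Now conjugate by $\tau$.
\end{proof}

\section{The first part of the construction: the groups $K$ and $\Phi(B)$.}

Let $F_\infty:=F(y_1,y_2,\dots)$, with recursively enumerable subsets $\cR_1,\cR_2,\dots$ as in Theorem C. A {\it marked group} is a group given as a quotient of $F_\infty$. It {\it satisfies} $\cR_e$ if every word in $\cR_e$ is trivial in it.

In $F(a,b)$, put $b_i:=a^iba^{-i}$ and
$$q_n:=b_{n^2}b_{n^2+1}\cdots b_{n^2+n-1},\qquad Q:=\langle q_1,q_2,\dots\rangle .$$
Distinct $q_n$ involve disjoint sets of the $b_i$. Hence the $q_n$ are part of a basis of the free group $\langle b_i\mid i\in\Z\rangle$, and membership in $Q$ is decidable. Moreover, a reduced product $q_{n_1}^{\pm1}\cdots q_{n_r}^{\pm1}$ has length at least $n_1+\dots+n_r$ in $F(a,b)$.

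Let $F_3:=F(a,b,\sigma)$. For $e\geq1$, define $c_e:F_\infty\to F_3$ by
$$c_e(y_i):=\sigma^{-1}q_n\sigma q_n^{-1},\qquad\hbox{where }n=2^e3^i .$$
The set $\cA:=\bigcup_e c_e(\cR_e)$ is recursively enumerable. Let $\tilde T$ be the quotient of $F_3$ by the normal closure of $\cA$.

Call $(K,P,\lambda)$ an {\it encoding} if the following hold.
\begin{itemize}
\item[(E1)] $K$ is finitely presented with soluble word problem, $P\leq K$, and $\lambda:P\to\tilde T$ is a homomorphism.
\item[(E2)] There are a free group $F$ of finite rank, an epimorphism $\pi:F\to P$, and a lift $\tilde\lambda:F\to F_3$ of $\lambda\pi$, such that $\cA\subseteq\tilde\lambda(\ker\pi)$.
\item[(E3)] For some $C\geq1$, an algorithm decides whether a word $w$ in the generators of $K$ lies in $P$, and if so gives a word of length at most $C\ell(w)$ for $\lambda(w)$.
\end{itemize}

\begin{lemma}\label{enc}
{\rm (i)} An encoding exists.

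{\rm (ii)} If $(H,L,\lambda)$ is an encoding and $\theta:K\to H$ is as in Theorem B, then $(K,\theta^{-1}(L),\lambda\theta)$ is an encoding.

{\rm (iii)} Let $(K,P,\lambda)$ be an encoding. Let $p\mapsto\bar p$ be an isomorphism of $P$ with a copy $\bar P$, and put
$$H:=\langle K\times\bar P,\ s;\ s^{-1}ps=p\bar p\ (p\in P)\rangle .$$
Then $(H,\bar P,\bar p\mapsto\lambda(p))$ is an encoding.
\end{lemma}

\begin{proof}
(i) List $\cA$ effectively as $r_1,r_2,\dots$. Let $F_4:=F_3*\langle x\rangle$ and $D:=\langle x^nr_nx^{-n}\mid n\geq1\rangle$. The groups $x^nF_3x^{-n}$ generate their free product, so membership in $D$ is decidable. Therefore the double $L:=F_4*_DF_4$ has soluble word problem.

Let $\tilde\lambda:F_4*F_4\to F_3$ be the identity on the first copy of $F_3$ and kill the other five generators. It induces $\lambda:L\to\tilde T$. It maps the relator identifying the two copies of $x^nr_nx^{-n}$ to $r_n$, which gives (E2). Embed $L$ in a group $H$ by Theorem A. Since $L$ is undistorted, a bounded search gives (E3) for $(H,L,\lambda)$.

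(ii) Only (E2) needs proof. Let $\pi:F\to L$ and $\tilde\lambda$ be given, and put $P:=\theta^{-1}(L)$. The group $F^0:=\pi^{-1}(\theta(P))$ has finite index in $F$ and contains $\ker\pi$. Lift $\pi|_{F^0}$ to a homomorphism $F^0\to P$, and map a free group $F^1$ of finite rank onto $\ker\theta$. Together these give an epimorphism $\pi':F^0*F^1\to P$. Extend $\tilde\lambda|_{F^0}$ by killing $F^1$. For each $r\in\ker\pi$ there is $r'\in F^1$ with $rr'\in\ker\pi'$, and $rr'$ is sent to $\tilde\lambda(r)$.

(iii) Choose a finite generating set of $P$. Take the relations of $K$, the relations saying that the generators of $K$ commute with those of $\bar P$, and $s^{-1}ps=p\bar p$ for the generators $p$ of $P$. The last relation then holds for all words $p$ in these generators. So $p=1$ implies $\bar p=1$, and $H$ is finitely presented.

By (\ref{rope}), $H=M\rtimes K$ with $M=\bar P*F(X)$. Given a word $w$, move its $K$-letters to the right and reduce in $M$. A cancellation involves a subword $s_k^{\varepsilon}gs_{k'}^{-\varepsilon}$ with $g\in\bar P$ and $p:=k^{-1}k'\in P$. If $\varepsilon=1$, it occurs when $g=\bar p$ and leaves $1$. If $\varepsilon=-1$, it occurs when $g=1$ and leaves $\bar p$. These tests are effective, so the word problem for $H$ and membership in $\bar P$ are decidable. If $w\in\bar P$, the result is a product of some of the $\bar P$-letters of $w$ and of elements $\bar p$, where the $p$ are read from disjoint segments of $w$. This gives (E3), and (E2) is unchanged.
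\end{proof}

Apply (i), (ii), (iii) and (ii), in that order. {\it From now on $(K,P,\lambda)$ is the resulting encoding, with $F$, $\pi$, $\tilde\lambda$ and $C$ as in {\rm (E2)} and {\rm (E3)}.} The purpose of the last two steps will appear in Lemma \ref{cosets}.

Now fix $G$ as in Theorem \ref{strong}. Let $e\geq2C$, and let $B$ be a marked group satisfying $\cR_e$. Define $\mu:Q\to B$ by $\mu(q_n):=y_i$ if $n=2^e3^i$ with $i\geq 1$, and $\mu(q_n):=1$ for all other $n$. Put
$$T:=R(F(a,b),Q,\mu),$$
writing $\sigma$ for the letter $s$. In $T$ we have $\sigma^{-1}q\sigma q^{-1}=\mu(q)$ for $q\in Q$. So $c_e(y_i)=y_i$, while $c_{e'}(y_i)=1$ for $e'\neq e$. Hence $T$ is generated by $a,b,\sigma$ and is a quotient of $\tilde T$. We may therefore regard $\lambda$ as a map into $T$, and put
$$W:=R(K,P,\lambda),\qquad V:=(W^\flat)^\flat\times G,\qquad\Phi(B):=V^\natural .$$

The group $W$ is generated by the finite set $S$ consisting of $a,b,\sigma,s$ and the generators of $K$. From $S$ and the generators of $G$ we obtain generators of $\Phi(B)$. List them as $y_1,y_2,\dots$, in a way that is independent of $B$ and $e$, padding with $1$ if the list is finite. So $\Phi(B)$ is again a marked group.

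Let $\iota:W\to\Phi(B)$ be the embedding given by $W\leq W^\flat\leq(W^\flat)^\flat\leq V$. Let $\delta:W\to W^\flat\leq V$ be the map $\Delta$, and let $\beta$ be the shift of $W^\flat$. By (\ref{flat}),
\begin{equation}\label{comm}
\iota(w)=[\delta(w),\beta]\quad(w\in W),\qquad\iota(W)\leq V',\qquad\beta\in V'.
\end{equation}

The elements $\beta$, $\iota(z)$ and $\delta(z)$ $(z\in S)$ are given by words in $F_\infty$ that do not depend on $B$ or $e$. We use the same symbols for these words and for the resulting substitutions $\iota,\delta:F(S)\to F_\infty$. Define endomorphisms of $F_\infty$ by
$$\varphi:=\iota\circ c_e,\qquad\psi:=\delta\circ c_e .$$
If $w\in F_\infty$ has value $g$ in $B$, then $\varphi(w)$ and $\psi(w)$ have values $\iota(g)$ and $\delta(g)$ in $\Phi(B)$.

\begin{lemma}\label{half}
The triviality in $\Phi(B)$ of a word of length $n$ can be decided by testing words of length at most $n/2$ in $B$. The algorithm is computable from $e$ and does not depend on $B$.
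\end{lemma}

\begin{proof}
By Lemma \ref{wr}(i) and the solubility of the word problem for $G$, it suffices to test words of length at most $n$ in $W$. By Lemma \ref{local} with $\kappa=C$, it then suffices to test words of length at most $Cn$ in $a,b,\sigma$ in the group $T$. These contain no $B$-letters. Each $q_j$ with $\mu(q_j)$ a generator has $j\geq e$, so Lemma \ref{local} applies to $T$ with $\kappa=1/e$. We are left with words of length at most $Cn/e\leq n/2$ in $B$.
\end{proof}

\section{Preliminaries (Orderability)}

Suppose that a group has a finite series of normal subgroups, and that each factor carries an order invariant under conjugation by the whole group. Then the group is ordered {\it lexicographically}: an element has the sign of its image in the highest factor where that image is non-trivial.

Let $Y$ be a totally ordered set. Embed $F(Y)$ in the ring of non-commuting power series over $\Z$ by $y\mapsto1+y$. Order the monomials by degree and then lexicographically. Give $f\neq1$ the sign of the coefficient of the least monomial occurring in $f-1$. This is the {\it Magnus order} on $F(Y)$. It is preserved by every order-preserving permutation of $Y$, and it is recursive if the order on $Y$ is.

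The next lemma is an application of the tree orders of \cite{DSu}.

\begin{lemma}\label{tree}
Let $M=B*F(X)$ be a normal subgroup of a group $H$, where $B$ and $H/M$ are left-ordered and $X$ is totally ordered. Then $H/B$ has an $H$-invariant total order. It can be computed from free product normal forms and the given orders.
\end{lemma}

\begin{proof}
Consider the Bass--Serre tree with vertex set $M/B$ and oriented edges from $mB$ to $mxB$ $(m\in M,\ x\in X)$. The edges at the vertex $B$ correspond $B$-equivariantly to $X\times\{\pm1\}\times B$. Order them lexicographically, and use $M$ to transport this order to the other vertices.

For distinct vertices $v,w$, let $d(v,w)$ be the following sum along the geodesic from $v$ to $w$. Each edge contributes $1$ or $-1$ according as it is traversed forwards or backwards. Each interior vertex contributes $1$ or $-1$ according as the incoming edge precedes or follows the outgoing one. Then $d$ is odd and antisymmetric. For distinct $v_1,v_2,v_3$ we have
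$$d(v_1,v_2)+d(v_2,v_3)+d(v_3,v_1)=\pm1,$$
since all terms cancel except those at the centre of the tripod. So ``$v<w$ if $d(v,w)>0$'' defines an $M$-invariant total order on $M/B$.

Finally, compare $hB$ and $h'B$ by their images in $H/M$. If these agree, compare $B$ with $h^{-1}h'B$ in $M/B$.
\end{proof}

\section{Ordering $\Phi(B)$}

\begin{lemma}\label{cosets}
The groups $K$ and $F(a,b)$ have recursive orders. The sets $K/P$ and $F(a,b)/Q$ have recursive total orders invariant under $K$ and $F(a,b)$, respectively.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem B and the Magnus order. For $F(a,b)/Q$, apply Lemma \ref{tree} with $M=\langle b_i\mid i\in\Z\rangle$, of which $Q$ is a free factor.

Let $(K_1,P_1,\lambda_1)$ be the encoding obtained after the first use of Lemma \ref{enc}(ii). Then $K_1$ and its subgroup $P_1$ are recursively ordered. The next step produces $H=(\bar P_1*F(X))\rtimes K_1$, where $X$ corresponds to $K_1/P_1$. Order $X$ by shortlex-least coset representatives. By Lemma \ref{tree}, $H/\bar P_1$ has a recursive $H$-invariant order. In the last step $P=\theta^{-1}(\bar P_1)$, so $K/P$ embeds equivariantly in $H/\bar P_1$.
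\end{proof}

\begin{lemma}\label{order}
Fix an order on $G$, and let $B$ be an ordered marked group satisfying $\cR_e$. Then $\Phi(B)$ can be ordered so that:

{\rm (i)} the embeddings $\iota|_B:B\to\Phi(B)$ and $G\to\Phi(B)$ preserve order;

{\rm (ii)} the sign of a word of length $n$ in $\Phi(B)$ is determined by the signs of words of length at most $n/2$ in $B$. It is determined effectively if the order on $G$ is recursive.
\end{lemma}

\begin{proof}
We first order $T=R(F(a,b),Q,\mu)$ lexicographically. Give $F(a,b)$ its order from Lemma \ref{cosets}. Give $F(F(a,b)/Q)$ the Magnus order, which is $F(a,b)$-invariant by the same lemma. Order each $B_f=mBm^{-1}$ by transporting the order of $B$. This is independent of $m$: two choices differ by an element of the base group, which induces an inner automorphism of $B$. Give an element of the base group the sign of its coordinate at the greatest point of its support.

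Conjugation by an element of $\bar M$ or of $F(a,b)$ permutes the indices $f$ in an order-preserving way. It also maps each $B_f$ order-isomorphically onto its image, because $F(a,b)$ fixes $B$ pointwise. So we have an order on $T$, and it extends the order on $B$. In the same way the order on $T$ extends to $W=R(K,P,\lambda)$. In both groups, the words given by Lemma \ref{local} have the same signs as the coordinates that they describe.

Now let $A$ be any ordered group. Order $A^\flat$ first by the exponent of $u$, and then by the left-most non-trivial value of a function. Order $A_{[i,j]}=A_{[i,j-1]}\wr A_j$ inductively, first by the image in $A_j$ and then by the coordinate at the greatest point of the support. These orders agree on common subgroups and are preserved by $\tau$. So they order $A^\natural$, with the exponent of $\tau$ dominant. In both cases the order extends that of $A$, and the proof of Lemma \ref{wr}(i) finds the sign of a word of length $n$ from signs of words of length at most $n$ in $A$.

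Order the direct product $V$ lexicographically. Then (i) is clear, and (ii) follows by the count in Lemma \ref{half}.
\end{proof}

\section{The second part of the construction: the group $E$.}

We wish to iterate $\Phi$, starting from the trivial group, and pass to a limit. For this every iterate must satisfy $\cR_e$, so we cannot take $\cR_e$ to be the set of all relations of the limit. Instead, we commute each such relation with words that are trivial in the early iterates.

For $e\geq2C$, define algorithms $\cT_0,\cT_1,\dots$ on $F_\infty$ as follows. The algorithm $\cT_0$ declares every word trivial. The algorithm $\cT_{d+1}$ is that of Lemma \ref{half}, with its tests answered by $\cT_d$. Let $\cR(e)$ consist of the words
\begin{equation}\label{r1}
\varphi(w)^{-1}[\psi(w),\beta]\qquad(w\in F_\infty)
\end{equation}
and the words
\begin{equation}\label{r2}
[w,\ h\varphi^d(\beta)h^{-1}]
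\end{equation}
where $w,h\in F_\infty$, $d\geq0$, $\ell(w)<2^d$, and $\cT_d$ halts and declares $w$ trivial. Put $\cR(e):=\emptyset$ for $e<2C$. The set $\cR(e)$ is recursively enumerable uniformly in $e$. By Theorem C, we may {\it fix $e\geq2C$ with $\cR(e)=\cR_e$}.

\begin{lemma}\label{iter}
Let $B^{(0)}$ be the trivial marked group. Then $B^{(j+1)}:=\Phi(B^{(j)})$ is defined for every $j$. Each $B^{(j)}$ satisfies $\cR_e$, and $\cT_j$ solves its word problem. If $j\geq d$, the same words of length less than $2^d$ are trivial in $B^{(j)}$ and in $B^{(d)}$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Suppose that the assertions hold up to $j$. Then $B^{(j+1)}$ is defined, and $\cT_{j+1}$ solves its word problem by Lemma \ref{half}.

Let $d\leq j+1$. The groups $B^{(0)}$ and $B^{(j+1-d)}$ agree on words of length less than $1$. Applying Lemma \ref{half} $d$ times shows that $B^{(d)}$ and $B^{(j+1)}$ agree on words of length less than $2^d$.

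It remains to show that $B^{(j+1)}$ satisfies $\cR_e$. The words (\ref{r1}) are trivial by (\ref{comm}). Consider a word (\ref{r2}). If $d\leq j$, then $w$ is trivial in $B^{(d)}$, and hence in $B^{(j+1)}$. Suppose that $d\geq j+1$. For any $v$ and any $i\leq j$, the word $\varphi(v)$ is trivial in $B^{(i+1)}$ exactly when $v$ is trivial in $B^{(i)}$. Every word is trivial in $B^{(0)}$, so $\varphi^d(\beta)$ is trivial in $B^{(j+1)}$. In either case the commutator (\ref{r2}) is trivial.
\end{proof}

From now on, let $B$ be the marked group in which a word is trivial exactly when it is trivial in $B^{(j)}$ for all large $j$. Then $B$ satisfies $\cR_e$, so $\Phi(B)$ is defined. Since $B$ agrees with $B^{(d)}$ on words of length less than $2^d$, Lemma \ref{half} shows that $\Phi(B)$ agrees with $B^{(d+1)}$ on words of length less than $2^{d+1}$. Therefore
$$\Phi(B)=B\qquad\hbox{as marked groups.}$$

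Let $T$, $W$ and $V$ be the groups constructed from this $B$. We have $B\leq W$ and an embedding $\iota:W\to B$ with image in $V'$. Define
$$E:=\langle B,\ t;\ tgt^{-1}=\iota(g)\ (g\in B)\rangle,\qquad N:=\bigcup_{m\geq0}t^{-m}Bt^m .$$
Thus $E=N\rtimes\langle t\rangle$ and $G\leq B\leq N$. The map $w\mapsto t^{-1}\iota(w)t$ embeds $W$ in $E$ and is the identity on $B$. We regard it as an inclusion, so that $twt^{-1}=\iota(w)$ for all $w\in W$.

\begin{proposition}\label{p1}
Every order on $G$ extends to an order on $E$, which is recursive if the order on $G$ is.
\end{proposition}

\begin{proof}
Order the groups $B^{(j)}$ successively by Lemma \ref{order}. By part (ii) of that lemma and the argument of Lemma \ref{iter}, a word of length less than $2^d$ has the same sign in all $B^{(j)}$ with $j\geq d$. Each instance of the axioms for an order involves finitely many words, so the limiting signs define an order on $B$. By (ii) again, the order that it induces on $\Phi(B)=B$ is the same order. By (i), it extends the order on $G$, and $\iota|_B$ preserves it.

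Hence the order extends to a $t$-invariant order on $N$, and then lexicographically to $E$. If the order on $G$ is recursive, then signs in $B^{(d)}$ are computable uniformly in $d$. So signs in $B$, and hence in $E$, are computable.
\end{proof}

\begin{proposition}\label{p2}
The group $E$ is nearly simple, and $E'=N$.
\end{proposition}

\begin{proof}
Let $x,y\in N$ with $x\neq1$. After conjugating by a power of $t$, we may assume that $x,y\in\iota(B)\leq V'$. By Lemma \ref{wr}(ii), $y$ lies in the normal closure of $x$ in $V^\natural=B$. So $N$ is simple. It is non-abelian and $E/N\cong\Z$, whence $E'=N$.

A non-trivial normal subgroup of $E$ that does not contain $N$ must meet $N$ trivially. It therefore centralises $N$, and it contains an element $xt^k$ with $x\in N$ and $k>0$. Choose $m$ with $x\in t^{-m}Bt^m$. Then $t^k$ normalises $t^{-m}Bt^m$, and hence $B$. This is impossible, since $t^kBt^{-k}\leq V\neq B$.
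\end{proof}

\section{A finite presentation for $E$.}

Write $c:=c_e$. In $B$, the word $\varphi(\beta)$ represents a non-trivial element of $V$, and $\beta\in V'$. By Lemma \ref{wr}(ii), there is a word
$$\rho=\beta^{-1}\prod_{i=1}^{r}h_i\,\varphi(\beta)^{\pm1}h_i^{-1}\in F_\infty$$
that is trivial in $B$.

Let $\tilde E$ have generators $S\cup\{t\}$. Its relations are a finite set of defining relations for $K$, together with
\begin{align}
[k,a]=[k,b]=[k,\sigma]&=1&&(k\hbox{ a generator of }K),\label{e1}\\
s^{-1}\pi(f)s&=\pi(f)\tilde\lambda(f)&&(f\hbox{ in a basis of }F),\label{e2}\\
tzt^{-1}&=c(\iota(z))&&(z\in S),\label{e3}\\
c(\rho)&=1.\label{e4}
\end{align}
This is a finite presentation. All the relations hold in $E$, because for $w\in F_\infty$ the word $c(w)$ represents in $W$ the element $w$ of $B$. So there is an epimorphism $\tilde E\to E$. Let
$$\cK:=\{w\in F_\infty\mid c(w)=1\hbox{ in }\tilde E\},$$
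a normal subgroup of $F_\infty$.

\begin{lemma}\label{K1}
The subgroup $\cK$ contains $\cR_e$ and $\rho$. Moreover, $w\in\cK$ if and only if $\varphi(w)\in\cK$.
\end{lemma}

\begin{proof}
By (\ref{e1}), both sides of (\ref{e2}) are multiplicative in $f$. So (\ref{e2}) holds in $\tilde E$ for all $f\in F$. Taking $f\in\ker\pi$ and using (E2), we see that every word of $\cA$ is trivial in $\tilde E$. Hence $\cR_e\subseteq\cK$. Relation (\ref{e4}) gives $\rho\in\cK$. Finally, (\ref{e3}) gives $t\,c(w)\,t^{-1}=c(\varphi(w))$.
\end{proof}

\begin{lemma}\label{K2}
Every word that is trivial in $B$ belongs to $\cK$.
\end{lemma}

\begin{proof}
We work in $F_\infty/\cK$. By Lemma \ref{K1}, $\varphi^i(\rho)\in\cK$ for all $i\geq0$. So $\varphi^i(\beta)$ lies in the normal closure of $\varphi^{i+1}(\beta)$. Consequently $\beta$ lies in the normal closure of $\varphi^d(\beta)$ for every $d$.

Let $w$ be trivial in $B$. Then $\psi(w)$ is trivial in $\Phi(B)=B$. Choose $d$ with $\ell(\psi(w))<2^d$. By Lemma \ref{iter}, $\cT_d$ declares $\psi(w)$ trivial. The relators (\ref{r2}) therefore show that $\psi(w)$ commutes with every conjugate of $\varphi^d(\beta)$, and hence with $\beta$. Now (\ref{r1}) gives $\varphi(w)\in\cK$, and so $w\in\cK$.
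\end{proof}

\begin{proposition}\label{p3}
The group $E$ is finitely presented.
\end{proposition}

\begin{proof}
By (\ref{e3}), each element of $\tilde E$ can be written as $t^{-m}vt^{m'}$ with $m,m'\geq0$ and $v\in F(S)$. Suppose that it is trivial in $E$. Then $m=m'$ and $v$ is trivial in $W$. So the word $\iota(v)$ is trivial in $B$, and it belongs to $\cK$ by Lemma \ref{K2}. Hence $tvt^{-1}=c(\iota(v))=1$ in $\tilde E$. Thus $\tilde E\cong E$.
\end{proof}

Propositions \ref{p1}, \ref{p2} and \ref{p3} together prove Theorem \ref{strong}, and with it Theorem \ref{main}.

\bigskip

The same group $E$ settles the corresponding question for locally indicable groups, where a quotient $\Z$ is again unavoidable. These groups form a quasi-variety \cite{Br} that contains the orderable groups and is closed under extensions. So the class is closed under subgroups, cartesian products, directed unions and limits of marked groups. If $G$ belongs to it, then so in turn do all the $B^{(j)}$, $B$, $N$ and $E$. We obtain

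\begin{theorem}
A finitely generated locally indicable group has soluble word problem if and only if it can be embedded in a finitely presented nearly simple locally indicable group.
\end{theorem}

\end{document}
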